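\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pbm}[theorem]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diss}{diss}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\ev}{ev}

\title{A quadratic gap and an upper bound theorem\\
for dissections of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dissection cuts a convex polytope into simplices spanned by its
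vertices. Unlike in a triangulation, the simplices need not meet face to
face. De Loera, Santos and Takeuchi found simplicial $3$-polytopes whose
largest dissection exceeds their largest triangulation by an amount
linear in the number $n$ of vertices. We show that this gap can be
quadratic, and that in every dimension $d\ge3$ its largest possible order
is $n^{\lceil d/2\rceil}$. We also determine the exact maximum size of a
dissection of a $d$-polytope with $n$ vertices, which answers a question
of the same authors.
\end{abstract}

\section{Introduction}

Consider a finite set $\A$ that affinely spans $\R^d$. A {\em packing} of
$\A$ is a family of $d$-simplices spanned by points of $\A$ whose
interiors are pairwise disjoint, and its {\em size} is its cardinality. A
packing that covers $\conv(\A)$ is a {\em dissection}. A dissection whose
simplices meet face to face is a {\em triangulation}, and any other
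dissection is called {\em mismatching}. When these words are applied to a
polytope $P$, the set $\A$ is the vertex set of $P$. We write $\diss(P)$
and $\tri(P)$ for the largest sizes of a dissection and of a triangulation
of $P$. This paper is about how large $\diss(P)$ can be, both in absolute
terms and in comparison with $\tri(P)$.

Following an example of Lagarias and Ziegler that has interior points, De
Loera, Santos and Takeuchi \cite[Theorem 1.1]{dst} showed that the
{\em gap} $\diss(P)-\tri(P)$ can be linear in the number $n$ of vertices
of a simplicial $3$-polytope. Their estimates give a gap of $n/2-O(1)$
and a ratio of $8/7-o(1)$. For minimal sizes a linear gap had been found by
Below, Brehm, De Loera and Richter-Gebert \cite{bbdr}, and there the
linear order is optimal. We show that for maximal sizes the true order is
quadratic.

It is also proved in \cite{dst} that a mismatching dissection of a
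$3$-polytope has between $n-2$ and $\binom{n-2}{2}$ tetrahedra. The proof
turns the dissection into a triangulated ball, a method that is shown
there to break down in dimension four. The upper bound for $d\ge4$ is
posed as \cite[Open Problem 3.3]{dst}. For triangulations, upper bounds
come from the theorems of McMullen and Stanley on polytopes and spheres;
see Billera and Lee \cite{billee} and Rothschild and Straus
\cite{rotstr}. They are expressed through the number of facets of the
cyclic $(d+1)$-polytope with $n$ vertices,
\[
M(n,d)=\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil}
      +\binom{n-\lceil d/2\rceil-1}{\lfloor d/2\rfloor}.
\]
We obtain the sharp bound for dissections by an argument that needs no
information about the way the simplices fail to match. Our results are
collected in the following statement.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $m\ge3$ there is a simplicial $3$-polytope $P_m$ with
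$n=4m+2$ vertices such that
\[
\diss(P_m)\ge 3m^2+6m-8,\qquad \tri(P_m)\le 2m^2+22m-7 .
\]
Thus the gap is at least $n^2/16-O(n)$ and the ratio is at least
$3/2-o(1)$ $($Corollary \ref{cor.gap}\/$)$.

\item Let $D$ be a dissection of a $d$-polytope with $n$ vertices,
$d\ge2$.
\begin{enumerate}
\item The size of $D$ is at most $M(n,d)-(n-d)$. This holds even for
packings, and the bound is attained for all $n>d$
$($Propositions \ref{prop.ubt} and \ref{prop.sharp}\/$)$.
\item If $D$ is mismatching, its size is at least $n-d+1$. The bound is
attained for all $d\ge3$ and $n\ge d+3$
$($Proposition \ref{prop.lower}\/$)$.
\end{enumerate}

\item For each fixed $d\ge3$, the largest gap among $d$-polytopes with
at most $n$ vertices is $\Theta(n^{\lceil d/2\rceil})$
$($Corollary \ref{cor.alld}\/$)$.
\end{enumerate}
\end{theorem}

For $d=3$ the second part gives back the two bounds of \cite{dst}. For
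$d=4$ it says that the maximum size is $(n-4)^2$. The three parts are
proved in Sections \ref{sec.three}, \ref{sec.bounds} and \ref{sec.high},
respectively.

\section{Large dissections of simplicial $3$-polytopes}\label{sec.three}

Our polytopes are built from two thin polygons in parallel planes. The
zig-zag paths below, and the device of joining the edges of one path to
those of another, appear in \cite[Section 2 and Proposition 4.4]{dst}.
Reading tetrahedra from a horizontal slice is the Cayley trick
\cite{cayley}. The new feature is that the two polygons have many mutually
parallel diagonals, which span quadratically many planar quadrilaterals.
Roughly speaking, a dissection can gain one tetrahedron at each of them.

Fix $m\ge3$ and put $r=(1,1)$, $\delta=1/(4m^3)$ and $t_i=i(m-i)/m^5$.
Then $0\le t_i\le\delta$ for $0\le i\le m$. Define points of $\R^2$ by
\[
a_i^{\pm}=(i,0)\pm t_i\,r,\qquad b_j^{\pm}=(0,j)\pm t_j\,r
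\qquad(0\le i,j\le m).
\]
We call the subscript the {\em index} of the point, and we may omit the
sign when the index is $0$ or $m$. The sequence $t_i$ is strictly concave,
so the points $a_i^\pm$ are the vertices of a convex $2m$-gon $A$. Its
boundary consists of the two directed paths
$A^\pm=(a_0,a_1^\pm,\dots,a_m)$. The polygon $B$ and the paths $B^\pm$
are defined likewise, and they are the mirror images of $A$ and $A^\pm$ in
the line $x=y$. The diagonals $\alpha_i=a_i^-a_i^+$ and
$\beta_j=b_j^-b_j^+$, for $1\le i,j\le m-1$, are the {\em rungs}. All
rungs are parallel to $r$.

A segment joining two vertices of $A$ that is not a rung, directed by
increasing index, is a vector $e=(u,0)+sr$ with $u$ a positive integer and
$|s|\le2\delta$. In $B$, such a segment is a vector $f=(0,v)+s'r$ with $v$
a positive integer and $|s'|\le2\delta$. We have
\begin{equation}\label{eq.det}
\det(e,f)=uv+us'+vs\ge1-4\delta,\qquad
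\det(e,r)=u>0,\qquad \det(r,f)=v>0 .
\end{equation}

Place $A$ in the plane $z=0$ of $\R^3$ and $B$ in the plane $z=1$, and let
$C_m$ be their convex hull. By \eqref{eq.det} no side of $A$ is parallel
to a side of $B$, so all facets of $C_m$ other than $A$ and $B$ are
triangles. Attach sufficiently flat pyramids to these two facets, with
apex $p$ below $A$ and apex $q$ above $B$. The result is a simplicial
polytope $P_m$ with $4m+2$ vertices.

\begin{proposition}\label{prop.diss}
The polytope $P_m$ has a dissection of size $3m^2+6m-8$.
\end{proposition}

\begin{proof}
Consider the directed zig-zag path
\[
\Gamma_A=(a_0,\ a_1^-,a_1^+,\ a_2^-,a_2^+,\ \dots,\
a_{m-1}^-,a_{m-1}^+,\ a_m).
\]
It has $2m-1$ edges, of which $m-1$ are rungs. It cuts $A$ into the
{\em negative} triangles $a_i^-a_i^+a_{i+1}^-$ and the {\em positive}
triangles $a_{i-1}^+a_i^-a_i^+$, where $1\le i\le m-1$. Define $\Gamma_B$
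and the negative and positive triangles of $B$ by writing $b$ for $a$.
We claim that the following tetrahedra dissect $C_m$:
\begin{itemize}
\item each edge of $\Gamma_A$ joined to each edge of $\Gamma_B$, except
when both are rungs;
\item the negative triangles of $A$ joined to $b_0$, and the positive ones
joined to $b_m$;
\item the negative triangles of $B$ joined to $a_0$, and the positive ones
joined to $a_m$.
\end{itemize}

Fix $0<z<1$. For convex sets $F\subseteq A$ and $G\subseteq B$, the slice
of $\conv(F\cup G)$ at height $z$ is $[F,G]=(1-z)F+zG$. We use the same
notation for directed paths. If $e$ and $f$ are edges of $\Gamma_A$ and
$\Gamma_B$, orient the parallelogram $[e,f]$ by the ordered pair $(e,f)$.
By \eqref{eq.det} this orientation is counterclockwise, unless $e$ and $f$
are both rungs. In that case the parallelogram lies in a line, and its
boundary has winding number zero around every point off that line. The
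oriented boundaries of all $(2m-1)^2$ parallelograms add up to
\[
[\Gamma_A,b_0]+[a_m,\Gamma_B]-[\Gamma_A,b_m]-[a_0,\Gamma_B].
\]
The counterclockwise boundaries of the negative triangles of $A$ add up to
$A^--\Gamma_A$, and those of the positive ones to $\Gamma_A-A^+$. For $B$
the corresponding sums are $\Gamma_B-B^-$ and $B^+-\Gamma_B$. Adding the
slices of the tetrahedra of the last two kinds, we therefore get the
closed curve
\[
[A^-,b_0]+[a_m,B^+]-[A^+,b_m]-[a_0,B^-].
\]
By \eqref{eq.det}, this curve lists the sides of $(1-z)A$ and $zB$ in
counterclockwise order of direction, so it is the boundary of the polygon
$[A,B]$. Comparing winding numbers, a generic point of $[A,B]$ lies in
exactly one of our tetrahedra. Since this holds for every $z$, the claim
follows.

We have used $(2m-1)^2-(m-1)^2+(4m-4)$ tetrahedra. Joining the triangles
of $A$ to $p$ and those of $B$ to $q$ adds another $4m-4$, for a total of
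$3m^2+6m-8$.
\end{proof}

In this dissection about $2m^2$ tetrahedra contain a rung. We now show
that a triangulation can have only about half as many. Let $T$ be a
triangulation of $P_m$. Call a tetrahedron {\em mixed} if it has two
vertices in $A$ and two in $B$. We say that $\alpha_i$ {\em passes} $j$ if
$\alpha_i$ is an edge of $T$ whose link contains a path $b'bb''$ of three
vertices of $B$, with $b$ of index $j$. Exchanging $A$ and $B$, we define
in the same way when $\beta_j$ passes $i$.

\begin{lemma}\label{lem.pass}
\begin{enumerate}
\item A rung can pass only indices in $\{1,\dots,m-1\}$. If it passes
exactly $k$ indices, it lies in at most $k+2$ mixed tetrahedra of $T$.
\item If $\alpha_i$ passes $j$, then $\beta_j$ does not pass $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We treat a rung $\alpha_i$ that is an edge of $T$; the argument for
$\beta_j$ is the same. It is an interior edge, so its link is a cycle.
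Project along the rungs by $(x,y,z)\mapsto(y-x,z)$. Then $\alpha_i$ goes
to the point $(-i,0)$ and $b_j^\pm$ goes to $(j,1)$. The link winds once
around $(-i,0)$, and its vertices appear in strict angular order. Those
with $z>0$ are therefore consecutive. They are vertices of $B$, with
strictly monotone indices, and possibly $q$. Hence the edges of the link
that lie in $B$ form at most two paths. The inner vertices of these paths
have distinct indices, none equal to $0$ or $m$, and these are the indices
passed by $\alpha_i$. A path has one more edge than it has inner vertices,
which gives the bound.

(2) Suppose that the link of $\alpha_i$ contains $b'bb''$ and that the link
of $\beta_j$ contains $a'aa''$, where $b$ has index $j$ and $a$ has index
$i$. The midpoints of the two rungs are $(i,0)$ and $(0,j)$. Consider the
plane curves
\[
K_1=(i,0)+(b'b\cup bb''),\qquad K_2=(a'a\cup aa'')+(0,j).
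\]
The curve $K_1$ stays in the strip $|x-i|\le\delta$. By the monotonicity
in (1), it joins a point with $y\le j-1+\delta$ to a point with
$y\ge j+1-\delta$. So it crosses the axis-parallel square of side one
centered at $(i,j)$ from bottom to top. In the same way $K_2$ crosses this
square from left to right. Hence the two curves have a common point $w$.

The point $(w/2,1/2)\in\R^3$ is halfway between the midpoint of $\alpha_i$
and a point of the link of $\alpha_i$. Thus the unique face of $T$ that
has this point in its relative interior contains both ends of $\alpha_i$.
For the same reason it contains both ends of $\beta_j$. But a simplex
cannot have two parallel edges.
\end{proof}

\begin{proposition}\label{prop.tri}
Every triangulation $T$ of $P_m$ has size at most $2m^2+22m-7$.
\end{proposition}

\begin{proof}
We divide the tetrahedra of $T$ into four classes.

{\em Tetrahedra containing $p$ or $q$.} Those containing $p$ induce a
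triangulation of the vertex figure at $p$ with at most $4m+1$ vertices,
hence with fewer than $8m$ triangles. The same holds for $q$, so this
class has at most $16m$ members.

{\em Tetrahedra with three vertices in one polygon and one in the other.}
Those with three vertices in $A$ all lie above $A$, so their bases have
disjoint interiors. There are at most $2m-2$ of them. The same holds for
$B$, and the class has at most $4m-4$ members.

{\em Mixed tetrahedra containing no rung.} Slice them at height $1/2$ and
dilate by two. We obtain parallelograms $e+f$ with disjoint interiors
inside $A+B\subseteq[-2\delta,m+2\delta]^2$. By \eqref{eq.det} each has
area at least $1-4\delta$. Their number is at most
\[
\frac{(m+m^{-3})^2}{1-m^{-3}}<m^2+1,
\]
and so it is at most $m^2$.

{\em Mixed tetrahedra containing a rung.} By Lemma \ref{lem.pass}(2), each
of the $(m-1)^2$ pairs $(i,j)$ accounts for at most one instance of a rung
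passing an index. There are $2(m-1)$ rungs, so by Lemma \ref{lem.pass}(1)
this class has at most $(m-1)^2+4(m-1)$ members.

The four bounds add up to $2m^2+22m-7$.
\end{proof}

\begin{corollary}\label{cor.gap}
The simplicial $3$-polytope $P_m$, with $n=4m+2$ vertices, satisfies
\[
\diss(P_m)-\tri(P_m)\ge m^2-16m-1=\frac{n^2}{16}-O(n),\qquad
\frac{\diss(P_m)}{\tri(P_m)}\ge\frac32-o(1).
\]
\end{corollary}

The order of the gap cannot be improved, because dissections of
$3$-polytopes have at most $\binom{n-2}{2}$ tetrahedra. We do not claim
that the constants are optimal.

\begin{pbm}
Is the ratio $\diss(P)/\tri(P)$ bounded over all $3$-polytopes $P$?
\end{pbm}

\section{Sharp bounds on the size in every dimension}\label{sec.bounds}

To bound the size of a packing we refine it to a triangulation of the whole
polytope, using as many new vertices as needed. Piecewise polynomial
functions on this triangulation satisfy a duality. We push the duality
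down to the packing, where only the original points are left to be
counted.

The next two lemmas are affine versions of known facts. The push-forward in
Lemma \ref{lem.push} is due to Brion \cite{brion}. Lemma \ref{lem.dual}
is a form of the duality between the face ring of a ball and its ideal of
interior faces \cite[Chapter II]{stanleybook}, with the face ring viewed as
a ring of piecewise polynomials as in Billera \cite{billera}. The use of
triangular systems of polynomials to prove an upper bound theorem is in
the spirit of Alon and Kalai \cite{alokal}. We include direct proofs of
both lemmas.

Let $\tau$ be a simplex of any dimension. We denote by $\lambda_{\tau,v}$
the barycentric coordinate of the vertex $v$, an affine function on
$\aff\tau$. Let $\Vol\tau$ be $(\dim\tau)!$ times the Euclidean volume of
$\tau$, a point having volume one. Define a rational function on
$\aff\tau$ by
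\[
\omega_\tau=\frac1{\Vol\tau\cdot\prod_{v}\lambda_{\tau,v}} .
\]
Let $\rho$ be the facet of $\tau$ opposite $v$, and let $h$ be a signed
distance to $\aff\rho$ within $\aff\tau$. Then $h=h(v)\lambda_{\tau,v}$
and $\Vol\tau=|h(v)|\Vol\rho$, so
\begin{equation}\label{eq.res}
(h\,\omega_\tau)|_{\aff\rho}=\sign(h(v))\,\omega_\rho .
\end{equation}

In the two lemmas, $\Sigma$ is a triangulation of a polytope $K$ in which
arbitrary points of $K$ may be used as vertices. We regard $\Sigma$ as the
set of its maximal simplices. Let $C_k(\Sigma)$ be the space of continuous
functions $f$ on $K$ that agree on each $\tau\in\Sigma$ with a polynomial
$f_\tau$ of degree at most $k$. Let $C_k^0(\Sigma)$ be the subspace of
those that vanish on $\partial K$. Put
\[
\Omega(f)=\sum_{\tau\in\Sigma}f_\tau\,\omega_\tau .
\]

\begin{lemma}\label{lem.push}
\begin{enumerate}
\item If $\dim K=d\ge1$ and $f\in C^0_d(\Sigma)$, then $\Omega(f)=0$.
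\item If $K$ is a simplex and $f\in C_k(\Sigma)$, then
$f^K:=\Omega(f)/\omega_K$ is a polynomial of degree at most $k$. Its
restriction to a face $S$ of $K$ is $(f|_S)^S$, computed with the
triangulation that $\Sigma$ induces on $S$. Moreover, $1^K=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Omega(f)$ has at most simple poles, along hyperplanes
spanned by facets of simplices of $\Sigma$. Let $H=\{h=0\}$ be such a
hyperplane, with $h$ a signed distance. By \eqref{eq.res}, the restriction
of $h\,\Omega(f)$ to $H$ is the sum of the terms
$\pm f_\tau|_H\,\omega_\rho$ over all $\tau\in\Sigma$ with a facet
$\rho\subset H$. The sign records the side of $H$ on which $\tau$ lies. If
this sum is zero, then $h$ cancels from the denominator of $\Omega(f)$.
When $H$ contains no facet of $K$, each $\rho$ occurs twice with opposite
signs, and the two terms cancel because $f$ is continuous. Thus poles can
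occur only along facets of $K$.

(1) Here the sums for the facets of $K$ vanish as well, so $\Omega(f)$ is a
polynomial. As a rational function it has degree at most $d-(d+1)<0$.
Hence it is zero.

(2) Division by $\omega_K$ clears the remaining poles, so $f^K$ is a
polynomial. Its degree is at most $k$ because each $\omega_\tau/\omega_K$
has degree zero. Let $S$ be a facet of $K$ and take $h$ to be the signed
distance to $\aff S$ that is nonnegative on $K$. By \eqref{eq.res},
$h\,\Omega(f)$ restricts to $\Omega(f|_S)$ and $h\,\omega_K$ restricts to
$\omega_S$. This proves the restriction formula for facets, and it follows
for all faces by induction. Finally, $1^K$ has degree zero, and it equals
$1$ at a vertex by the restriction formula.
\end{proof}

Recall that $\Sigma$ is {\em regular} if there is $\psi\in C_1(\Sigma)$
such that $\psi(v)>\psi_\tau(v)$ for every $\tau\in\Sigma$ and every vertex
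$v$ of $\Sigma$ outside $\tau$. Let $\dim K=d$. Fix an interior point $c$
of $K$ that is {\em generic}, meaning that it is on no hyperplane spanned
by a facet of a simplex of $\Sigma$. We evaluate all the pieces of a
function at this one point:
\[
\ev(f)=\bigl(f_\tau(c)\bigr)_{\tau\in\Sigma}\in\R^\Sigma,\qquad
V_k=\ev C_k(\Sigma),\qquad V_k^0=\ev C_k^0(\Sigma).
\]
We equip $\R^\Sigma$ with the nondegenerate symmetric bilinear form
$\langle u,u'\rangle=\sum_\tau u_\tau u'_\tau\,\omega_\tau(c)$.

\begin{lemma}\label{lem.dual}
If $\Sigma$ is regular and $k+l=d$, then $V_k^\perp=V_l^0$.
\end{lemma}

\begin{proof}
For $f\in C_k(\Sigma)$ and $g\in C_l^0(\Sigma)$, Lemma \ref{lem.push}(1)
gives $\langle\ev f,\ev g\rangle=\Omega(fg)(c)=0$. So it is enough to show
that $\dim V_k+\dim V_l^0\ge|\Sigma|$.

Split the vertices of each $\tau\in\Sigma$ into the set $\tau^-$ of those
with $\lambda_{\tau,v}(c)<0$ and the set $\tau^+$ of those with
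$\lambda_{\tau,v}(c)>0$. Let $\varphi_v\in C_1(\Sigma)$ be equal to $1$ at
$v$ and to $0$ at the other vertices of $\Sigma$, and put
$\varphi^{\tau,\pm}=\prod_{v\in\tau^\pm}\varphi_v$. The coordinate of
$\ev\varphi^{\tau,\pm}$ at $\tau'$ is nonzero exactly when
$\tau^\pm\subseteq\tau'$. For $\tau'\ne\tau$ we have
\[
\psi_\tau(c)-\psi_{\tau'}(c)
=\sum_{v}\lambda_{\tau,v}(c)\,\bigl(\psi(v)-\psi_{\tau'}(v)\bigr),
\]
where $v$ runs over the vertices of $\tau$ outside $\tau'$. This is
positive if $\tau^-\subseteq\tau'$ and negative if $\tau^+\subseteq\tau'$.
Order the simplices by the value of $\psi_\tau(c)$. Then the vectors
$\ev\varphi^{\tau,-}$ form a triangular matrix with nonzero diagonal, and
so do the vectors $\ev\varphi^{\tau,+}$. Each of the two families is thus
linearly independent.

No facet of $K$ contains $\tau^+$. Indeed, an affine function that is
nonnegative on $K$ and zero on $\tau^+$ is nonpositive at the interior
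point $c$, so it is identically zero. Hence $\varphi^{\tau,+}$ vanishes on
$\partial K$. It follows that
\[
\dim V_k\ge\#\{\tau:|\tau^-|\le k\},\qquad
\dim V_l^0\ge\#\{\tau:|\tau^+|\le l\}.
\]
Since $|\tau^-|+|\tau^+|=k+l+1$, every $\tau$ is counted in one of the two
sets.
\end{proof}

We need two standard results about the boundary of a $d$-polytope $P$ with
$n_0$ vertices, $d\ge2$. Pulling the vertices one after another gives a
triangulation $\Delta$ of $\partial P$, without new vertices, that is
isomorphic to the boundary complex of a simplicial $d$-polytope (see
\cite[Section 5.2]{grunbaum} and \cite{drs}). Let $(h_0,\dots,h_d)$ be its
$h$-vector, so that $h_1=n_0-d$.
\begin{itemize}
\item[(F1)] The face ring $\R[\Delta]$ is Cohen--Macaulay. Consequently,
if $\theta_1,\dots,\theta_d$ are linear forms whose restrictions to the
variables of each facet of $\Delta$ are linearly independent, then the
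degree $l$ part of $\R[\Delta]/(\theta_1,\dots,\theta_d)$ has dimension
$h_l$ \cite[Chapters II and III]{stanleybook}.
\item[(F2)] We have $h_0\le h_1\le\dots\le h_{\lfloor d/2\rfloor}$
\cite{stanleyg}.
\end{itemize}

\begin{proposition}\label{prop.ubt}
Let $\A$ be a set of $n$ points in $\R^d$, $d\ge2$, whose convex hull $P$
is a $d$-polytope with $n_0$ vertices. Every packing $D$ of $\A$ satisfies
\[
|D|\le M(n,d)-(n_0-d).
\]
\end{proposition}

\begin{proof}
Put $k=\lceil d/2\rceil$ and $l=\lfloor d/2\rfloor$, so that $k,l\ge1$.

{\em The refinement.} Cut $P$ by all the hyperplanes spanned by facets of
simplices of $D$. The resulting subdivision is regular, since its cells
are the domains of linearity of a convex function, the sum of the distances
to these hyperplanes. Every regular subdivision is refined by a regular
triangulation \cite[Section 2.3]{drs}; let $\Sigma$ be one. Each
$\sigma\in D$ is a union of simplices of $\Sigma$. Because $D$ is a
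packing, each $\tau\in\Sigma$ lies in at most one $\sigma\in D$.

Fix a generic interior point $c$ of $P$ for $\Sigma$, and equip $\R^D$ with
the nondegenerate form
$\langle w,w'\rangle=\sum_\sigma w_\sigma w'_\sigma\,\omega_\sigma(c)$.
Define $\iota:\R^D\to\R^\Sigma$ by $(\iota w)_\tau=w_\sigma$ if
$\tau\subseteq\sigma\in D$, and $(\iota w)_\tau=0$ if there is no such
$\sigma$. Define $\pi:\R^\Sigma\to\R^D$ by
\[
(\pi u)_\sigma=\frac1{\omega_\sigma(c)}
\sum_{\tau\subseteq\sigma}u_\tau\,\omega_\tau(c).
\]
The definitions and the identity $1^\sigma=1$ give
\begin{equation}\label{eq.adj}
\langle\iota w,u\rangle=\langle w,\pi u\rangle,\qquad
(\pi\ev f)_\sigma=(f|_\sigma)^\sigma(c),\qquad \pi\iota w=w .
\end{equation}

{\em Return to the original points.} Let $R=\R[x_a:a\in\A]$, and use
subscripts for homogeneous components. Let $I\subset R$ be the ideal
spanned by the monomials whose support is not the vertex set of a face of
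$\Delta$, so that $R/I=\R[\Delta]$. For $\sigma\in D$ let
$\xi^\sigma\in\R^{\A}$ have coordinate $\lambda_{\sigma,a}(c)$ if $a$ is a
vertex of $\sigma$, and $0$ otherwise. Define
\[
E:R\to\R^D,\qquad E(F)=\bigl(F(\xi^\sigma)\bigr)_{\sigma\in D}.
\]
We claim that
\begin{equation}\label{eq.incl}
\pi(V_k)\subseteq E(R_k),\qquad \pi(V_l^0)\subseteq E(I_l).
\end{equation}

Let $j\ge1$ and $f\in C_j(\Sigma)$. For $\sigma\in D$, the polynomial
$(f|_\sigma)^\sigma$ has degree at most $j$. So it can be written in a
unique way as a homogeneous form of degree $j$ in the barycentric
coordinates of $\sigma$,
\[
(f|_\sigma)^\sigma=\sum_\mu\gamma_{\sigma,\mu}
\prod_a\lambda_{\sigma,a}^{\mu_a}.
\]
Here $\mu$ runs over the exponent vectors of degree $j$ supported on the
vertices of $\sigma$. Let $S$ be the face of $\sigma$ spanned by the
support of $\mu$. The coefficient $\gamma_{\sigma,\mu}$ is determined by
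the restriction of $(f|_\sigma)^\sigma$ to $S$. By Lemma
\ref{lem.push}(2), this restriction is $(f|_S)^S$, which depends on $f$,
$\Sigma$ and $S$ but not on $\sigma$. Hence we may write $\gamma_\mu$ for
$\gamma_{\sigma,\mu}$. Set $\gamma_\mu=0$ if $\mu$ occurs for no
$\sigma\in D$, and let $F=\sum_\mu\gamma_\mu x^\mu\in R_j$. Then
$E(F)=\pi\ev f$ by \eqref{eq.adj}. If $f$ vanishes on $\partial P$, then
$\gamma_\mu=0$ whenever $S\subseteq\partial P$, and so $F\in I_j$. This
proves \eqref{eq.incl}.

Now let $w\in E(R_k)^\perp$. By \eqref{eq.adj} and \eqref{eq.incl}, the
vector $\iota w$ is orthogonal to $V_k$. Lemma \ref{lem.dual} gives
$\iota w\in V_l^0$, and hence $w=\pi\iota w\in E(I_l)$. Thus
$E(R_k)^\perp\subseteq E(I_l)$, and therefore
\begin{equation}\label{eq.key}
|D|\le\dim E(R_k)+\dim E(I_l).
\end{equation}

{\em The dimension count.} Let $\theta_1,\dots,\theta_d$ be the coordinates
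of the vector $\sum_{a\in\A}x_a(a-c)$, and let $\Theta$ be the ideal they
generate. These linear forms vanish at every $\xi^\sigma$, so $E$ factors
through $R/\Theta$. They satisfy the hypothesis of (F1), because $c$ lies
on no facet hyperplane of $P$. In particular they are independent, and
$R/\Theta$ is a polynomial ring in $n-d$ variables. We conclude that
\begin{align*}
\dim E(R_k)&\le\dim(R/\Theta)_k=\binom{n-d-1+k}{k},\\
\dim E(I_l)&\le\dim(R/\Theta)_l-\dim\bigl(R/(I+\Theta)\bigr)_l
=\binom{n-d-1+l}{l}-h_l .
\end{align*}
The two binomial coefficients add up to $M(n,d)$, and $h_l\ge h_1=n_0-d$ by
(F2). Together with \eqref{eq.key}, this completes the proof.
\end{proof}

For $n_0=n$ the bound is attained by a triangulation. This value is known
from the theory of polytope pairs \cite{billee}, and we give a construction
only for completeness.

\begin{proposition}\label{prop.sharp}
For all $n>d\ge2$, some $d$-polytope with $n$ vertices has a triangulation
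of size $M(n,d)-(n-d)$.
\end{proposition}

\begin{proof}
For $n=d+1$ take a simplex. Otherwise let $C$ be the cyclic
$(d+1)$-polytope with vertices $1,\dots,n$, and let $F=\{1,\dots,d-1\}$. By
Gale's evenness condition \cite{grunbaum}, the facets containing $F$ are
$F_i=F\cup\{i,i+1\}$ for $d\le i<n$, together with $F_n=F\cup\{d,n\}$. Take
$x$ in the relative interior of the face $F$, and $y$ beyond $F_n$ and
beneath all other facets. For small $\eta>0$, the point $o=x+\eta(x-y)$ is
beyond the $n-d$ facets $F_d,\dots,F_{n-1}$ and beneath all the others.
Project $C$ from $o$ to a hyperplane separating $o$ from $C$. The image is
a $d$-polytope $P$, and the other $M(n,d)-(n-d)$ facets project to a
triangulation of it.

It remains to see that every vertex $v$ of $C$ projects to a vertex of $P$.
If $v\in F$, it lies in both $F_d$ and $F_n$. If $v\notin F$, it lies in
one or two of $F_d,\dots,F_{n-1}$, and in at least three facets altogether.
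In both cases, the affine functions that are nonnegative on $C$ and define
the facets through $v$ take both signs at $o$. So some combination of them
with positive coefficients vanishes at $o$. It defines a supporting
hyperplane through $o$ that meets $C$ only in $v$, as required.
\end{proof}

For the lower bound it is enough to classify the simplices by the signs of
the barycentric coordinates of a generic point. This is a standard device
for triangulations and fans; see for instance \cite{klesmi}.

\begin{proposition}\label{prop.lower}
A mismatching dissection of a $d$-polytope with $n$ vertices has size at
least $n-d+1$. Equality occurs for all $d\ge3$ and $n\ge d+3$.
\end{proposition}

\begin{proof}
Let $D$ be any dissection of the polytope $P$. Take an interior point $c$
of $P$ on no facet hyperplane of a simplex of $D$, and let $\sigma_0\in D$
be the only simplex containing it. For each vertex $v$ of $P$ outside
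$\sigma_0$, an initial piece of the segment from $v$ to $c$ lies in some
$\sigma_v\in D$. Then $v$ is a vertex of $\sigma_v$, and the barycentric
coordinates of $c$ at the other vertices of $\sigma_v$ are positive. The
coordinate at $v$ is negative, since $c\notin\sigma_v$. So the $n-d-1$
simplices $\sigma_v$ are distinct, and $|D|\ge n-d$.

Suppose that $|D|=n-d$. Then, for every choice of $c$, these simplices and
$\sigma_0$ exhaust $D$. The admissible points $c$ are dense in $P$. Hence
no point of $P$ has two negative barycentric coordinates with respect to a
simplex of $D$. Let $\sigma\ne\tau$ be in $D$. The interior of $\tau$ is
covered by the open sets $\{\lambda_{\sigma,v}<0\}$, which are pairwise
disjoint within $P$. Being connected, it lies in one of them. For this $v$,
the set $G=\tau\cap\{\lambda_{\sigma,v}=0\}$ is a possibly empty face of
$\tau$ that contains $\sigma\cap\tau$. A point of $G$ outside $\sigma$
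would have a negative coordinate at another vertex of $\sigma$, and moving
it slightly into the interior of $\tau$ would produce two negative
coordinates. So $\sigma\cap\tau=G$ is a face of $\tau$. By symmetry it is a
face of $\sigma$, and $D$ is a triangulation. This proves the bound.

For equality, cut a regular octahedron into two square pyramids, and split
these along different diagonals of the square. This is a mismatching
dissection of size $4$ with $n=6$ and $d=3$. Attaching a sufficiently flat
tetrahedron to a facet increases both $n$ and the size by one. Afterwards,
taking a pyramid increases both $n$ and $d$ by one and preserves the size.
\end{proof}

\section{Large dissections of $d$-polytopes}\label{sec.high}

To carry the gap of Section \ref{sec.three} to higher dimensions we attach
a polygon at a vertex. This raises the dimension by two and, up to a small
error, multiplies the sizes by a common factor.

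\begin{proposition}\label{prop.lift}
Let $P$ be a $d$-polytope with $N$ vertices, where $d\ge3$, and let
$m\ge1$. There is a $(d+2)$-polytope $P'$ with $N+m+1$ vertices such that
\[
\diss(P')\ge m\diss(P),\qquad \tri(P')\le m\tri(P)+m\,M(N-1,d-1).
\]
\end{proposition}

\begin{proof}
Assume that $0$ is a vertex of $P\subset\R^d$. Let $Q\subset\R^2$ be a
convex polygon with vertices $0,y_0,\dots,y_m$ in cyclic order. Regard $P$
and $Q$ as lying in the two factors of $\R^d\times\R^2$, and let
$P'=\conv(P\cup Q)$. Since $0$ is a vertex of both $P$ and $Q$, each of
them is a face of $P'$. In particular $P'$ has $N+m+1$ vertices.

The polytope $P'$ is the union of the joins of $P$ with the $m$ segments
$y_{i-1}y_i$. These joins have disjoint interiors, because they project to
the triangles $0y_{i-1}y_i$ in $\R^2$. Joining a largest dissection of $P$
to each segment gives the first inequality.

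Let $T$ be a triangulation of $P'$. It induces triangulations $T_P$ and
$T_Q$ of the faces $P$ and $Q$. A simplex of $T$ has $d+3$ vertices, at
most $d+1$ of them in $P$ and at most three among the $y_i$. So it is of
one of two types.

A simplex of the first type is the join of a $d$-simplex $\sigma\in T_P$
and a segment $y_iy_j$. Its tangent cone at the barycenter of $\sigma$ is
$\R^d\times\cone(y_i,y_j)$. For fixed $\sigma$ these cones have disjoint
interiors, and each contains one of the $m$ cones
$\R^d\times\cone(y_{s-1},y_s)$. So there are at most $m\tri(P)$ simplices
of this type.

A simplex of the second type is spanned by a triangle of $T_Q$ that avoids
$0$ and a set $\rho$ of $d$ vertices of $P$. Its tangent cone at the
barycenter of the triangle is $\cone(\rho)\times\R^2$. Hence, for a fixed
triangle, the cones $\cone(\rho)$ are $d$-dimensional and have disjoint
interiors. Cutting them by a hyperplane that separates $0$ from the other
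vertices of $P$, we obtain a packing of a set of $N-1$ points in dimension
$d-1$. By Proposition \ref{prop.ubt} its size is at most $M(N-1,d-1)$. As
$T_Q$ has $m$ triangles, the second inequality follows.
\end{proof}

\begin{corollary}\label{cor.alld}
Fix $d\ge3$ and let $s=\lceil d/2\rceil$. For every $m\ge3$ there is a
$d$-polytope $P$ with $O(m)$ vertices such that
\[
\diss(P)\ge3m^s,\qquad \tri(P)\le2m^s+O(m^{s-1}).
\]
Consequently, the largest gap among $d$-polytopes with at most $n$ vertices
is $\Theta(n^{\lceil d/2\rceil})$.
\end{corollary}

\begin{proof}
For $d=3$ take $P_m$. Proposition \ref{prop.lift} passes from dimension
$2s-1$ to dimension $2s+1$, since for $N=O(m)$ we have
$m\,M(N-1,2s-2)=O(m^s)$. This settles all odd $d$. For $d=2s$ take a
pyramid over the example of dimension $2s-1$. Every full-dimensional
simplex spanned by vertices of a pyramid contains the apex, so the pyramid
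has the same values of $\diss$ and $\tri$ as its base.

Choosing $m$ proportional to $n$ gives a gap of at least a constant times
$n^s$ for large $n$. By Proposition \ref{prop.ubt}, no gap exceeds
$M(n,d)=O(n^s)$.
\end{proof}

\end{document}
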